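# Approximating Multiagent Path Finding on Arbitrary Networks with Docking Stations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Multiagent Path Finding (MAPF), $k$ agents must reach their targets in a graph without sharing a vertex or passing each other on an edge. Optimal schedules are hard to compute even on very simple trees. We ask for provably near-optimal schedules on every topology, under the usual warehouse assumption that the agents travel between distinct docks that do not obstruct the traffic.

We first show that this case remains hard, and that sharing docks can slow the agents down quadratically. Our main result is a randomized polynomial-time $O(\log^3 k\,(\log\log k)^3)$-approximation of the makespan, and simultaneously of the flowtime, whenever the starts and targets are distinct leaves of an otherwise arbitrary graph. To our knowledge, no subpolynomial ratio was known. It follows from a congestion-plus-dilation theorem for MAPF: dock-avoiding paths of congestion $C$ and dilation $D$ guarantee a schedule of makespan $(C+D)\operatorname{polylog}k$. The proof reduces the routing of labeled agents to a few anonymous routing problems, chosen by an entropy argument.

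## 1 Introduction

A fleet of robots in an automated warehouse shares a network of narrow aisles, and its throughput depends on how well the robots stay out of each other's way [23]. MAPF is the standard abstraction of this task. It comes in many variants [22]. The agents may be labeled or anonymous, they may or may not be allowed to swap along an edge, and they may stay at their targets or disappear.

We consider the most common version, in which the agents are labeled, cannot swap, and stay at their targets. The objective is the *makespan*, which is the last arrival time, or the *flowtime*, which is the sum of the arrival times.

Exact solvers such as Conflict-Based Search [20] take exponential time in the worst case, and a recent line of work asks which topologies allow something better. Continuing [7], Fioravantes, Knop, Křišťan, Melissinos, Opler and Vu [8] proved that minimizing the makespan is NP-hard on trees with nine internal vertices and on trees with eleven leaves. They also gave an FPT algorithm for networks that are close to a clique. Geft [10] has since proved NP-hardness on subdivided stars. There is thus little room left for efficient exact algorithms that handle many agents on sparse networks.

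Approximation is the natural alternative. The makespan is NP-hard to approximate within a factor smaller than $4/3$ [17], while the positive results concern special graphs. Demaine et al. [6] obtain a constant factor on full rectangular grids, and Guo and Yu [11] treat random instances on grids. McManamon and Yu [18] bound the worst-case makespan on several graph families, including random cubic graphs. For agents that disappear at their targets, Bentert et al. [1] study the parameterized complexity of improving on the schedule that moves the agents one at a time.

We leave the topology unrestricted and make an assumption on where the agents park. In the *well-formed* instances of Čáp et al. [4] and Ma et al. [16], an agent can reach its target without crossing any other start or target. This is a standard assumption in warehouse planning, because it guarantees that a solution exists. How good a solution can be found efficiently?

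### Our Contribution

We call the starts and targets *docks*. We call a well-formed instance *docked* if its $2k$ docks are distinct leaves. The rest of the graph is arbitrary. Moving the agents one at a time along shortest paths gives a $k$-approximation for such instances. They are still hard to solve optimally.

**Theorem 1.** *It is NP-hard to approximate the makespan of docked instances within any factor smaller than $6/5$.*

The two obvious lower bounds on the makespan are the *congestion* $C$ and the *dilation* $D$ of the best choice of paths. These are the largest number of paths through one vertex and the length of the longest path. If a leaf may be both a start and a target, these bounds can be far from the truth.

**Theorem 2.** *For every $m\ge2$ there is a solvable instance on a tree, with all starts and targets at leaves, whose paths have congestion $2m$ and dilation $m+1$, and whose optimal makespan is at least $m^2$.*

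For packet routing, Leighton, Maggs and Rao [15] proved that $O(C+D)$ steps suffice. Srinivasan and Teo [21] derived a constant-factor approximation from this, and Busch et al. [3] removed the buffers at a polylogarithmic cost. In these models a vertex may hold several packets at once, and packets may cross a link in opposite directions. Neither is possible in MAPF, where two agents that meet in a corridor have to back out of it. We show that an analogous theorem holds nevertheless. Throughout, let
$$\alpha=\log^3 k\,(\log\log k)^3 .$$

**Theorem 3.** *Suppose that the agents of a well-formed instance have paths of congestion $C$ and dilation $D$ that pass through no dock. Then a solution of makespan $O(\alpha\,(C+D))$ can be computed in expected polynomial time. The paths need not be given.*

Our main result is the following approximation algorithm.

**Theorem 4.** *For every docked instance, one can compute in expected polynomial time a solution with the following property. For every $j\in[k]$, its $j$-th arrival time is at most $O(\alpha)$ times the $j$-th arrival time of any solution, even one that uses swaps. In particular, it is an $O(\alpha)$-approximation of both the makespan and the flowtime. For the flowtime alone, the ratio $O(\log^2k\,(\log\log k)^3)$ can be achieved.*

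The ratio does not depend on the size, the degrees or the structure of the graph. The theorem also shows that forbidding swaps costs only a polylogarithmic factor on docked instances.

The docks do not have to be leaves, provided that they are easy to bypass. Corollary 1 makes this precise and covers grid warehouses with short shelves. Corollary 2 deals with arbitrary instances, at an additive cost that depends on the time needed to park the agents. In particular, adding two parking leaves per agent to any network allows us to match its original optimal makespan within a factor $O(\alpha)$.

Our proof builds on several known ideas. Yu and LaValle [24] showed that anonymous MAPF is a maximum flow problem. The cut-matching game of Khandekar, Rao and Vazirani [14] builds an expander from single-commodity flows by means of random projections, and it is a standard tool for disjoint paths problems (see [5]). Entropy was used as a potential for this game by Khandekar, Khot, Orecchia and Vishnoi [13], and in a length-constrained setting by Haeupler, Hübotter and Ghaffari [12].

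Our version of the game does not build an expander, since the network need not contain one with short paths. It only brings each agent close to its own target. We then execute the resulting matchings one after another, so that agents following different flows never meet.

## 2 Preliminaries

Graphs are finite, simple and undirected. We write $[n]=\{1,\dots,n\}$, $N[v]$ for the closed neighborhood of $v$, and $\|\cdot\|$ for the Euclidean norm. Inside the $O$-notation, $\log k$ and $\log\log k$ are taken to be at least $1$.

An instance $\langle G,A,s,t\rangle$ consists of a graph $G=(V,E)$, a set $A$ of $k$ agents, and injective maps $s,t\colon A\to V$. A *schedule* with $m$ *turns* is a sequence $s_0,\dots,s_m$ of injective maps $A\to V$ such that, for every $i\in[m]$,

1. $s_i(a)\in N[s_{i-1}(a)]$ for every agent $a$, and
2. there is no *swap*, that is, no pair $a\ne a'$ with $s_i(a)=s_{i-1}(a')$ and $s_i(a')=s_{i-1}(a)$.

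It is a *solution* if $s_0=s$ and $s_m=t$. A *relaxed solution* is defined in the same way, but without the second condition. The *arrival time* of $a$ is the first time from which it stays on $t(a)$. The $j$-th arrival time is the $j$-th smallest of these numbers.

**Docks and paths.** The *docks* are the vertices of $s(A)\cup t(A)$. A path between two docks is *clear* if none of its inner vertices is a dock. An instance is *well-formed* if it has $2k$ distinct docks and every agent $a$ has a clear path from $s(a)$ to $t(a)$. It is *docked* if, in addition, every dock is a leaf.

A family of paths is *$L$-bounded* if every path has at most $L$ edges and every vertex lies on at most $L$ paths. For $A'\subseteq A$ and a positive integer $T$, let $\Lambda(A',T)$ be the largest number of agents of $A'$ whose starts can be joined to their targets by a $T$-bounded family of clear paths. We write $\Lambda(T)=\Lambda(A,T)$.

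**Randomization.** Our algorithms always return a solution with the stated guarantee, and only their running time is random. We use two elementary facts. If $Z$ is a sum of independent indicator variables with $\mathbb E Z\le\theta$, and $h$ is a positive integer, then
$$\Pr[Z\ge h]\le \theta^h/h!\le(e\theta/h)^h. \tag{1}$$
If $Z$ is any random variable with $0\le Z\le M$, and $\theta\ge0$, then
$$\Pr[Z\ge\theta]\ge(\mathbb E Z-\theta)/M. \tag{2}$$
We describe computations with Gaussian variables and square roots as if they were exact. Rounding them to $O(\log k)$ bits affects only the constants.

## 3 Limits of Routing Between Leaves

This section contains the two lower bounds. The algorithm does not depend on them.

### 3.1 Distinct Docks

**Proof of Theorem 1.** It is NP-complete to decide whether a tripartite graph $H$, given with parts $X,Y,W$ of equal size, can be partitioned into triangles. Indeed, the reduction of [9, Section 3.2.2] produces such graphs when it is applied to 3-Dimensional Matching. We may assume that every vertex of $H$ lies in a triangle.

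Start with $H[Y\cup W]$. For each $x\in X$, add vertices $s_x,x',x'',t_x$ and the edges $s_xx'$ and $x''t_x$. Join $x'$ to the neighbors of $x$ in $Y$, and $x''$ to the neighbors of $x$ in $W$. Add an agent that has to go from $s_x$ to $t_x$. The instance is docked.

The vertices form six layers, and every edge joins consecutive layers. In a solution of makespan $5$, the agent of $x$ must therefore follow a path $s_x,x',y,w,x'',t_x$ without waiting, where $xyw$ is a triangle of $H$. Such paths are free of collisions exactly when their triangles are disjoint. Hence the optimum is $5$ if $H$ has a partition into triangles, and at least $6$ otherwise. ∎

### 3.2 Shared Docks

**Proof of Theorem 2.** Take a path $v_1,\dots,v_m$. Attach $m+1$ *left* leaves to $v_1$ and $m+1$ *right* leaves to $v_m$. Place $m$ agents on each side, and ask the $i$-th left agent and the $i$-th right agent to exchange places. The congestion and dilation are as stated. The instance is solvable, since an agent can reach any empty leaf while the path is empty.

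Fix a solution. Every agent makes a *crossing*, that is, a stay on the path that begins at the leaves of one side and ends at the leaves of the other. A crossing includes at least $m$ points in time. While the agent is on $v_i$, let its *rank* be the number of agents on the left leaves and on $v_1,\dots,v_{i-1}$. There are no swaps, so the rank is constant during a crossing.

At one end of the crossing the agent is on $v_1$, and the left leaf that it has just left, or is about to enter, is empty. So its rank is at most $m$. By symmetry, at most $m$ agents are to its right, and its rank is at least $m-1$.

Agents that are on the path at the same time have different ranks. Hence at most two crossings are in progress at any time, and the makespan is at least $2m\cdot m/2=m^2$. ∎

## 4 Efficient Algorithm for Networks With Docks

Throughout this section the instance is well-formed, except in Corollary 2. We begin with anonymous agents, which are our only tool for avoiding collisions.

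Let $X$ and $Y$ be disjoint sets of docks of equal size. A *transfer* from $X$ to $Y$ is a schedule for $|X|$ agents that start on $X$ and end on $Y$, in which no agent visits a dock other than its first and its last. Its *duration* is its number of turns. A transfer defines a bijection $X\to Y$, which we denote by the same symbol. We do not control this bijection, but we can use its trajectories selectively.

**Observation 1.** *Any subset of the trajectories of a transfer can be executed, either all forwards or all backwards in time, provided that their destinations are empty and all other agents wait on docks.*

Indeed, deleting trajectories or reversing time creates no conflicts, and a trajectory touches no dock except its two ends. We refer to this as *running* the transfer on some of the agents.

We say that $X$ and $Y$ are *$L$-linked* if some $L$-bounded family of $|X|$ clear paths joins the vertices of $X$ to distinct vertices of $Y$. The next lemma is the flow reduction of [24], combined with uniformly spread starting times.

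**Lemma 1.** *If $X$ and $Y$ are $L$-linked, then a transfer from $X$ to $Y$ of duration $2L$ can be computed in time polynomial in $|V|+L$.*

**Proof.** Build a digraph whose nodes are the vertices of $X\cup Y$ and the pairs $(v,i)$, where $v$ is not a dock and $i\in[2L-1]$. For $x\in X$ and $y\in Y$, and whenever both nodes exist, add the arcs

- $x\to(v,i)$ if $xv\in E$,
- $(v,i)\to(v',i+1)$ if $v'\in N[v]$,
- $(v,i)\to y$ if $vy\in E$, and
- $x\to y$ if $xy\in E$.

Every node has capacity $1$.

For each path $x,v_1,\dots,v_{\ell-1},y$ of the linking family and each delay $\delta\in\{0,\dots,L-1\}$, send $1/L$ units of flow along
$$x,\ (v_1,\delta+1),\ \dots,\ (v_{\ell-1},\delta+\ell-1),\ y .$$
A node $(v,i)$ receives at most $1/L$ from each path through $v$, so this flow respects the capacities. It has value $|X|$. By flow integrality, we can compute $|X|$ node-disjoint paths from $X$ to $Y$.

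Read $(v,i)$ as being on $v$ at time $i$, with agents waiting on their docks before and after the trip. We obtain trajectories with no vertex collisions. No swap involves a dock, because each dock is used by at most one trajectory.

Suppose that two paths use the arcs $(u,i)\to(v,i+1)$ and $(v,i)\to(u,i+1)$, where $u\neq v$. Let both agents wait in that turn instead, and exchange the remainders of their paths. This preserves disjointness and decreases the number of moves. Repeating it removes all swaps. ∎

### 4.1 Delivering many agents at once

We fix the parameters
$$\gamma=\sqrt{2\ln(800k^2)},\qquad R=\lceil800\gamma^2\ln k\rceil,\qquad h=\max\{44,\lceil\log_2(4R+2)\rceil\},\qquad b=2h,$$
and $\kappa=6\,(2+b+4Rb(b+2))$. Thus $R=O(\log^2k)$, $b=O(\log\log k)$ and $\kappa=O(\log^2k\,(\log\log k)^2)$.

This subsection proves the following lemma, which is the core of the paper.

**Lemma 2.** *Suppose that every agent is on its own start or its own target. Let $B$ be a nonempty set of agents that are on their starts, given with an $L$-bounded family of clear paths $P_a$ from $s(a)$ to $t(a)$, for $a\in B$. In expected time polynomial in $|V|+L$, one can compute a schedule of at most $\kappa L$ turns that brings at least $|B|/(16(b+1))$ agents of $B$ to their targets and moves no other agent.*

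**High-level idea.** One transfer takes the agents to their set of targets, but in the wrong order. To correct the order, we compute further transfers among the targets. An agent can take or skip each of them, and making these choices at random defines a random walk.

If the walks from an agent's position and from its target are likely to end at the same place, then the agent can follow the first walk and return along the second. If this fails for most agents, then we can ask for a transfer that increases the entropy of the walks, *whichever* bijection it returns. The entropy is bounded, so few transfers are needed.

The proof has four steps.

1. We either deliver many agents directly, or organize the targets into *stations* that can each hold $b$ agents.
2. We compute at most $R$ transfers between the stations.
3. We choose routes through these transfers so that no station overflows.
4. We turn the routes into a schedule.

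#### Step 1.

From now on we work in the subgraph $G'=\bigcup_{a\in B}P_a$. A dock of $G'$ lies on only one of these paths, as an end, so it is a leaf of $G'$. Consequently, *every path of $G'$ between two docks is clear*. All transfers below are computed in $G'$, and they are also transfers in $G$.

Say that two agents of $B$ *meet* if their paths share a vertex. As long as some remaining agent meets at least $b$ other remaining agents, remove it together with $b$ of them. We call the removed group a *star*, and the first agent its *center*.

Suppose that at least $|B|/2$ agents remain at the end. Each of them meets at most $b-1$ of the others, so we can greedily select at least $|B|/(2b)$ agents with pairwise disjoint paths. They move to their targets simultaneously in $L$ turns, and the lemma follows.

Otherwise, the number $n$ of stars satisfies
$$n\ge\frac{|B|}{2(b+1)}. \tag{3}$$
Let $A_0$ be the set of centers. Number the other agents of each star from $1$ to $b$, and let $A_j$ be the set of agents numbered $j$. The vertices of $U=t(A_0)$ are called *hubs*.

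Fix $j\in[b]$. If $a$ is a center and $a'$ is the $j$-th agent of its star, then $P_a\cup P_{a'}$ contains a path from $t(a)$ to $t(a')$. Hence $U$ and $t(A_j)$ are $2L$-linked, and Lemma 1 gives a transfer $\nu_j\colon U\to t(A_j)$ of duration $4L$. We call $\nu_j(u)$ the $j$-th *spoke* of the hub $u$. The $b$ spokes of $u$ form the *station* of $u$. The stations are pairwise disjoint and contain no hub. All hubs and spokes are initially empty.

The sets $s(A_0)$ and $U$ are $L$-linked, so there is also a transfer $\varphi\colon s(A_0)\to U$ of duration $2L$. For $a\in A_0$, put
$$x(a)=\varphi(s(a))\qquad\text{and}\qquad y(a)=t(a).$$
Both $x$ and $y$ are bijections from $A_0$ to $U$. After running $\varphi$, the agent $a$ would still have to get from $x(a)$ to $y(a)$.

**Claim 1.** *If $S\subseteq A_0$ and $x(S)\cap y(S)=\emptyset$, then we can compute a transfer from $x(S)$ to $y(S)$ of duration $6L$.*

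*Proof of the claim.* For $a\in S$, the path $P_a$ and the trajectory of $\varphi$ that starts at $s(a)$ share the vertex $s(a)$. Their union therefore contains a path from $x(a)$ to $y(a)$ with at most $3L$ edges.

A vertex lies on at most $L$ of the paths $P_a$. It lies on at most $2L$ trajectories of $\varphi$, because it holds at most one agent at a time. So $x(S)$ and $y(S)$ are $3L$-linked, and Lemma 1 applies. ◇

#### Step 2.

We now compute transfers $\mu_1,\mu_2,\dots$ by Claim 1. No agent moves during this step. Let $M_i$ be the involution of $U$ that exchanges $u$ and $\mu_i(u)$ for every $u$ in the domain of $\mu_i$, and fixes all other hubs.

For every hub $u$ we maintain a probability distribution on $U$. Let $q_u^0$ be concentrated on $u$, and let
$$q_u^i=\tfrac12\bigl(q_u^{i-1}+q_{M_i(u)}^{i-1}\bigr). \tag{4}$$
We write $q_u$ for the current distribution, and $z_u=\sqrt{q_u}$ for its coordinatewise square root. This is a unit vector in $\mathbb R^U$.

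The *overlap* of an agent $a\in A_0$ is
$$\omega(a)=\sum_{v\in U}\min\{q_{x(a)}(v),\,q_{y(a)}(v)\}.$$
The agent is *close* if $\omega(a)\ge1/8$, and *far* otherwise. We stop as soon as at least $n/2$ agents are close. Until then, we use the following claim.

**Claim 2.** *If more than $n/2$ agents of $A_0$ are far, then we can find in expected polynomial time a set $S\subseteq A_0$ with $|S|\ge n/400$ such that $\|z_u-z_v\|\ge1/\gamma$ for all $u\in x(S)$ and $v\in y(S)$.*

*Proof of the claim.* Let $g$ be a standard Gaussian vector in $\mathbb R^U$, and put
$$S=\{a\in A_0:\ \langle g,z_{x(a)}\rangle\ge1\ \text{ and }\ \langle g,z_{y(a)}\rangle\le0\}.$$

Consider a far agent $a$. Write $p=q_{x(a)}$, $q=q_{y(a)}$ and $c=\langle z_{x(a)},z_{y(a)}\rangle$. By the Cauchy–Schwarz inequality,
$$0\le c=\sum_v\sqrt{\min\{p(v),q(v)\}\,\max\{p(v),q(v)\}}\le\sqrt{2\,\omega(a)}\le\tfrac12 .$$
We can write $\langle g,z_{y(a)}\rangle=\eta$ and $\langle g,z_{x(a)}\rangle=c\eta+\sqrt{1-c^2}\,\xi$, where $\eta$ and $\xi$ are independent standard Gaussians.

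If $-1\le\eta\le0$ and $\xi\ge\sqrt3$, then the second expression is at least $-\frac12+\frac32=1$, so $a\in S$. This happens with probability more than $0.34\cdot0.04>1/100$. Therefore $\mathbb E|S|\ge n/200$. By (2), we have $|S|\ge n/400$ with probability at least $1/400$.

For any two hubs $u$ and $v$, the Gaussian tail bound gives
$$\Pr\bigl[\,|\langle g,z_u-z_v\rangle|>\gamma\|z_u-z_v\|\,\bigr]\le2e^{-\gamma^2/2}=\frac1{400k^2}.$$
There are at most $k^2/2$ pairs. Thus, with probability at least $1/800$, we have $|S|\ge n/400$ and none of these events occurs. In that case, all $u\in x(S)$ and $v\in y(S)$ satisfy
$$1\le\langle g,z_u-z_v\rangle\le\gamma\|z_u-z_v\|.$$
Both required properties of $S$ can be checked, so we repeat the experiment until they hold. ◇

The distance bound implies that $x(S)$ and $y(S)$ are disjoint. We take the next transfer $\mu_i\colon x(S)\to y(S)$ from Claim 1 and update the distributions by (4).

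**Claim 3.** *The process stops after $r\le R$ transfers.*

*Proof of the claim.* Let $\operatorname{Ent}$ denote entropy with natural logarithms, and put $\Phi=\sum_{u\in U}\operatorname{Ent}(q_u)$. Then $0\le\Phi\le n\ln k$ at all times.

Let $p$ and $q$ be distributions with mean $f=(p+q)/2$. From $\ln\theta\le\theta-1$ we get
$$\operatorname{KL}(p\|f)=-2\sum_{v:\,p(v)>0}p(v)\ln\sqrt{f(v)/p(v)}\ \ge\ 2-2\langle\sqrt p,\sqrt f\rangle=\|\sqrt p-\sqrt f\|^2,$$
and the same holds for $q$. Hence
$$2\operatorname{Ent}(f)-\operatorname{Ent}(p)-\operatorname{Ent}(q)=\operatorname{KL}(p\|f)+\operatorname{KL}(q\|f)\ge\tfrac12\|\sqrt p-\sqrt q\|^2 .$$

The update (4) replaces the distributions of each matched pair by their mean and leaves the others unchanged. There are $|S|\ge n/400$ matched pairs, and each joins a vertex of $x(S)$ to a vertex of $y(S)$. By Claim 2, each pair increases $\Phi$ by at least $1/(2\gamma^2)$, regardless of the bijection $\mu_i$.

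Every transfer therefore increases $\Phi$ by at least $n/(800\gamma^2)$, which gives $r\le800\gamma^2\ln k\le R$. ◇

#### Step 3.

The *random walk from* a hub $u$ is the sequence $w_r=u,w_{r-1},\dots,w_0$ in which $w_{i-1}$ is either $w_i$ or $M_i(w_i)$, chosen by a fair coin. By (4) and induction, $w_0$ has distribution $q_u^r$. Each step preserves the uniform distribution on $U$. Hence, for all $i$ and $v$,
$$\sum_{u\in U}\Pr[\text{the walk from $u$ has } w_i=v]=1. \tag{5}$$

Let $(i_1,\dots,i_{2r})=(r,\dots,2,1,1,2,\dots,r)$. A *route* for $a\in A_0$ is a sequence of hubs $\pi_a(0),\dots,\pi_a(2r)$ with $\pi_a(0)=x(a)$ and $\pi_a(2r)=y(a)$, in which each $\pi_a(j)$ is either $\pi_a(j-1)$ or $M_{i_j}(\pi_a(j-1))$.

**Claim 4.** *In expected polynomial time we can find routes for at least $n/8$ agents of $A_0$ such that, for every position $j$ and every hub $v$, at most $h$ of the routes have $\pi_a(j)=v$.*

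*Proof of the claim.* Every close agent $a$ independently samples a route as follows. It chooses a meeting hub $v$ with probability
$$\min\{q_{x(a)}(v),q_{y(a)}(v)\}/\omega(a).$$
It then samples the random walks from $x(a)$ and from $y(a)$, each conditioned on ending at $v$. This takes polynomial time, since they are Markov chains with known transition probabilities. The route is the first walk followed by the reverse of the second. It is a route because every $M_i$ is an involution.

Consider a sequence that ends at $v$ and has probability $\theta>0$ under the unconditioned walk from $x(a)$. It becomes the first half of the route with probability
$$\frac{\min\{q_{x(a)}(v),q_{y(a)}(v)\}}{\omega(a)}\cdot\frac{\theta}{q_{x(a)}(v)}\le8\theta .$$
The same bound holds for the second half, with $y(a)$ in place of $x(a)$. The maps $x$ and $y$ are injective. So (5) shows that, for each position and each hub, the expected number of routes at that hub in that position is at most $8$.

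Discard an agent if, in some position, at least $h$ other sampled routes are at the same hub as its own route. Condition on its route and apply (1) to each of the $2r+1$ positions. Since $h\ge44$, the agent is discarded with probability at most
$$(2r+1)(8e/h)^h\le(2R+1)\,2^{-h}\le\tfrac12 .$$

The surviving routes satisfy the required bound, and their expected number is at least $n/4$. By (2), at least $n/8$ survive with probability at least $1/8$. We repeat until this happens. ◇

#### Step 4.

Call the agents given by Claim 4 *active*. All other agents stay on their docks, none of which is a hub or a spoke. We move the active agents by running one transfer at a time, as in Observation 1.

The schedule has stages $0,1,\dots,2r$. After stage $j$, all hubs are empty and every active agent $a$ is in the station of $\pi_a(j)$.

In stage $0$ we run $\varphi$ and then $\nu_1$ on the active agents. The hubs $x(a)$ are distinct, so this is possible and establishes the invariant.

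Consider a stage $j\ge1$, and let $\mu=\mu_{i_j}\colon X\to Y$. An agent that has to change stations in this stage must go from some $u\in X$ to $\mu(u)$, or from some $u\in Y$ to $\mu^{-1}(u)$. We first handle the agents of the first kind. For $p=1,\dots,b$, take those that are on the $p$-th spoke of their station, and do the following.

1. Run $\nu_p$ backwards, which brings them to their hubs.
2. Run $\mu$, which brings them to distinct hubs of $Y$.
3. Let each of them choose an empty spoke of its new station. Run $\nu_1,\dots,\nu_b$ in turn, each on the agents that chose the corresponding spoke.

The hubs are empty again after these operations. We then handle the agents of the second kind in the same way, running $\mu$ backwards.

An empty spoke always exists. Every agent that uses the station of $v$ during stage $j$ has $\pi_a(j-1)=v$ or $\pi_a(j)=v$. By Claim 4 there are at most $2h=b$ such agents, including the one that is arriving.

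After stage $2r$, every active agent $a$ is in the station of $y(a)=t(a)$, and these stations are distinct. Running $\nu_1,\dots,\nu_b$ backwards brings all active agents to their targets.

We have run at most $2+2r\cdot2b(b+2)+b$ transfers, each of duration at most $6L$. The schedule therefore has at most $\kappa L$ turns. By (3), it delivers at least $n/8\ge|B|/(16(b+1))$ agents. This completes the proof of Lemma 2. ∎

### 4.2 Delivering all agents

It remains to choose the agents and paths to which Lemma 2 is applied. We use randomized rounding [19], followed by a doubling scheme as in the minimum latency problem [2].

**Lemma 3.** *Given $A'\subseteq A$ and $T\ge1$, one can find in expected time polynomial in $|V|+T$ a set $B\subseteq A'$ with $|B|\ge\Lambda(A',T)/2$, together with a $6T$-bounded family of clear paths from their starts to their targets.*

**Proof.** Consider the linear program with a variable $f_P\ge0$ for every $a\in A'$ and every clear path $P$ from $s(a)$ to $t(a)$ with at most $T$ edges. The variables of each agent must sum to at most $1$. The variables of the paths through each vertex must sum to at most $T$. We maximize the sum $\lambda$ of all variables, so $\lambda\ge\Lambda(A',T)$.

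This program can be solved as a multicommodity flow in $T+1$ layered copies of $G$, with one joint capacity constraint for all copies of a vertex. Decomposing the flow gives polynomially many walks. Shortening them to paths increases no load.

If $\lambda=0$, return the empty set. Otherwise $\lambda\ge1$. Each agent independently picks at most one of its paths, choosing $P$ with probability $f_P$. Discard a picked path if one of its inner vertices lies on at least $6T$ other picked paths. By (1), a given picked path is discarded with probability at most
$$T(e/6)^{6T}\le T\,2^{-6T}\le1/64 .$$

The remaining family is $6T$-bounded, and its expected size is at least $63\lambda/64$. By (2), its size is at least $\lambda/2$ with probability at least $1/(3k)$. We repeat until this happens. ∎

A *$T$-phase* applies Lemma 3 to the set $A'$ of undelivered agents and then, if $B\neq\emptyset$, applies Lemma 2 with $L=6T$. It takes at most $6\kappa T$ turns and delivers at least $\varepsilon\Lambda(A',T)$ agents, where
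$$\varepsilon=\frac1{32(b+1)} .$$
Afterwards every agent is again on its own start or target. Delivered agents never move again.

If $d$ agents have been delivered, then $\Lambda(A',T)\ge\Lambda(T)-d$. Hence
$$\text{each $T$-phase multiplies the deficit } \max\{0,\Lambda(T)-d\} \text{ by at most } 1-\varepsilon. \tag{6}$$

Our algorithm has one parameter $p$. For $T=1,2,4,\dots$ it performs a *block* of $p$ consecutive $T$-phases, and it stops when all agents have been delivered.

**Lemma 4.** *With $p=\lceil\ln(2k)/\varepsilon\rceil$, the algorithm runs in expected polynomial time. For every integer $T\ge1$, it delivers at least $\Lambda(T)$ agents within $O(\alpha T)$ turns.*

**Proof.** Let $T'$ be the power of two with $T\le T'<2T$. By (6), the deficit after the block of $T'$ is at most $ke^{-\varepsilon p}<1$, and so it is zero. Thus at least $\Lambda(T')\ge\Lambda(T)$ agents have been delivered. The number of turns so far is at most
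$$6p\kappa\,(1+2+\dots+T')\le24p\kappa T,$$
and $p\kappa=O(\alpha)$.

The instance is well-formed, so $\Lambda(|V|)=k$. The algorithm therefore uses only values $T<2|V|$, and it runs in expected polynomial time. ∎

**Proof of Theorem 3.** The assumption says that $\Lambda(\max\{C,D\})=k$. Apply Lemma 4. ∎

**Proof of Theorem 4.** Consider a relaxed solution of a docked instance in which $j$ agents have arrived by time $T$. The trajectory of each of them up to time $T$ contains a path from its start to its target with at most $T$ edges. This path is clear, because the docks are leaves. A vertex that is not a dock is empty at time $0$, so it is visited by at most $T$ agents up to time $T$. Hence
$$j\le\Lambda(T). \tag{7}$$
By Lemma 4, our $j$-th arrival time is $O(\alpha T)$. Taking $j=k$ gives the bound on the makespan, and summing over $j$ gives the bound on the flowtime.

For the better flowtime bound, use $p=\lceil(\ln4)/\varepsilon\rceil$ instead. Let $u_i$ be the number of undelivered agents after the block of $T=2^i$, with $u_{-1}=k$. Let $u_i^*=k-\Lambda(2^i)$. By (6),
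$$u_i\le u_i^*+u_{i-1}/4 .$$
Since $u_i^*=0$ once $2^i\ge|V|$, the algorithm stops while $T$ is still polynomial.

Put $\Sigma=\sum_{i\ge0}2^iu_{i-1}$. Our flowtime is at most $6p\kappa\Sigma$, and the recurrence gives
$$\Sigma=k+\sum_{i\ge0}2^{i+1}u_i\le k+\sum_{i\ge0}2^{i+1}u_i^*+\Sigma/2 .$$

Let $F$ be the flowtime of any relaxed solution. By (7), at least $u_i^*$ of its agents arrive after time $2^i$. An agent with arrival time $\tau$ satisfies $\sum_{i\ge0:\,2^i<\tau}2^{i+1}<4\tau$, so $\sum_i2^{i+1}u_i^*\le4F$. Also $k\le F$. Therefore $\Sigma\le10F$, and the ratio is at most $60p\kappa=O(\log^2k\,(\log\log k)^3)$. ∎

### 4.3 Other kinds of docks

The assumption that the docks are leaves was used only to prove (7). It can be replaced by the existence of short detours.

Say that a well-formed instance has *$\beta$-detours* if every dock $z$ has a connected set $K_z$ of at most $\beta$ vertices, none of them a dock, such that

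- $K_z$ contains at least one neighbor of $z$, and contains all neighbors of $z$ that are not docks;
- $K_z\cap K_{z'}\ne\emptyset$ whenever the docks $z$ and $z'$ are adjacent; and
- every vertex lies in $K_z$ for at most $\beta$ docks $z$.

For example, consider a grid warehouse whose docks lie in rectangular shelves of width at most two and bounded length, each surrounded by a ring of aisle cells. Let $K_z$ consist of the ring around the shelf of $z$ and the cells of that shelf that are not docks. Then $\beta=O(1)$.

**Corollary 1.** *Theorem 4 holds for well-formed instances with $\beta$-detours, with all ratios multiplied by $O(\beta)$.*

**Proof.** Suppose that $j$ agents arrive by time $T$ in a relaxed solution. In the trajectory of each such agent $a$ up to time $T$, replace every dock $z$ by $K_z$. This gives a connected set of at most $\beta(T+1)$ vertices. It contains no dock, and it contains a neighbor of $s(a)$ and a neighbor of $t(a)$. It therefore yields a clear path with at most $\beta(T+1)+1\le4\beta T$ edges.

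A vertex $v$ that is not a dock lies on this path only if $a$ visited $v$, or visited a dock $z$ with $v\in K_z$. At most $(\beta+1)(T+1)\le4\beta T$ agents do so. Hence $j\le\Lambda(4\beta T)$. Use this in place of (7). ∎

Finally, consider an arbitrary solvable instance, with optimal makespan $\mathrm{OPT}\ge1$. Its *parking time* $\rho$ is the least integer for which there are disjoint sets $X$ and $Y$ of $k$ leaves each, and two schedules of $\rho$ turns that take $s(A)$ onto $X$ and $t(A)$ onto $Y$, in any order.

**Corollary 2.** *If $\rho$ is finite, then a solution of makespan $O(\alpha\,(\mathrm{OPT}+\rho))$ can be computed in expected polynomial time. In particular, after a new leaf is attached to $s(a)$ and another to $t(a)$ for every agent $a$, one can compute a solution whose makespan is $O(\alpha)$ times the optimum of the original instance.*

**Proof.** Anonymous agents can be rearranged within a component with at most $|V|^2$ moves, by settling the leaves of a spanning tree one at a time. So $\rho\le|V|^2$.

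To test a value of $\rho$, take two copies of the time-expanded graph of $G$ with layers $0,\dots,\rho$. For each leaf, identify its two nodes in the last layers. We need $2k$ node-disjoint paths that end in identified nodes and start from $s(A)$ in the first copy and from $t(A)$ in the second. This is a maximum flow problem, and swaps are removed as in Lemma 1. We can thus compute $\rho$ and the two schedules.

Let these schedules take $s(a)$ to $s'(a)\in X$ and $t(a)$ to $t'(a)\in Y$. The instance $\langle G,A,s',t'\rangle$ has a solution of makespan at most $\mathrm{OPT}+2\rho$: reverse the first schedule, follow an optimal solution, and then follow the second schedule. Its docks are distinct leaves, so it is docked. We output the first schedule, then the solution of this instance given by Theorem 4, and then the reverse of the second schedule.

Attaching the new leaves gives $\rho\le1$ and does not increase the optimum, which proves the last statement. ∎

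## 5 Conclusion

Restricting the topology does little to make optimal MAPF tractable on sparse networks. For approximation the picture is different. Once the agents have distinct docks that are easy to bypass, congestion and dilation determine the optimal makespan up to a polylogarithmic factor on every graph, and a schedule within that factor can be found efficiently. We have not optimized the constants, and the algorithm is not meant to compete with heuristics in its present form.

Two questions remain open. The first is whether the bound of Theorem 3 can be improved to $O(C+D)$, which would give a constant-factor approximation for docked instances. The second concerns our use of the targets of other agents as temporary stops. A version of Theorem 3 that avoids such stops would be a step towards the model of [1], in which agents appear at their starts and disappear at their targets.
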